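# Self-dualities and multipliers of locally compact abelian groups

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Our object is to decide whether a locally compact abelian group which is isomorphic to its Pontryagin dual can always be identified with its dual in a symmetric way. We show that it cannot, and we determine how far from symmetric the best identification can be. The same construction gives a class in $H^2(A,\mathbb T)$ which is represented by no bicharacter.

Let $A$ be a locally compact abelian (LCA) group, let $\mathbb T=\mathbb R/\mathbb Z$, and let $\hat A$ be the dual of $A$. A *bicharacter* is a continuous biadditive map $\beta:A\times A\to\mathbb T$. It is a *self-duality* if $y\mapsto\beta(\cdot,y)$ is an isomorphism of topological groups from $A$ to $\hat A$. In that case there is a unique automorphism $\nu_\beta$ of $A$, the *asymmetry* of $\beta$, such that
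$$\beta(y,x)=\beta(x,\nu_\beta y).$$
If $A$ is self-dual, let $e(A)\le\infty$ be the least order of $\nu_\beta$ as $\beta$ runs through the self-dualities of $A$. So $e(A)=1$ exactly when $A$ has a symmetric self-duality. This is the case for finite groups, local fields, adèle rings and groups $G\times\hat G$.

Symmetric, or strong, self-dualities were studied by Fuchs and Hofmann ([F-H1], [F-H2]), following Corwin [Cw]. The question whether every self-dual group has one is recorded as open by Prasad, Shapiro and Vemuri ([P-S-V], §2). We prove the following.

a) $e(A)$ is a power of $2$ or is infinite. Each of these values is taken by a second countable group killed by $2^{39}$.

b) If multiplication by $2$ is an automorphism of $A$, then $e(A)$ is $1$, $2$ or $\infty$. For each odd prime $p$, all three values are taken by second countable groups killed by $p^{39}$.

c) All self-dual LCA groups killed by $n$ have a symmetric self-duality if and only if $n$ is squarefree.

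In particular there are second countable self-dual groups on which the Fourier transform has infinite order, however the group is identified with its dual.

There is a parallel question for multipliers, that is, Borel $2$-cocycles with values in $\mathbb T$. Kleppner [K] showed that every multiplier on $A$ is similar to a bicharacter when multiplication by $2$ is an automorphism of $A$. As far as we know, the general case has remained undecided.

d) There is a second countable LCA group with a continuous multiplier which is similar to no bicharacter. All continuous multipliers on all LCA groups killed by $n$ are similar to bicharacters if and only if $4\nmid n$.

The closest earlier work is [P-S-V]. There, finite groups with well-chosen maximal isotropic subgroups are assembled into a group which has an alternating self-duality but is not of the form $G\times\hat G$. We also start from a torsion group and a subgroup equal to its own annihilator. We choose them so that the endomorphism ring of the resulting LCA group maps to a prescribed small ring, compatibly with adjoints. Statements about all bicharacters on $A$ then become short computations in that ring.

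Several of the ingredients are borrowed. That the position of a subgroup in a sum of cyclic groups of different orders can carry moduli goes back to Birkhoff [B]. Controlling a group through its endomorphism ring is the method of Corner [Cn]. The formalism of §1 is that of Wall's antistructures [W]. The homomorphism of §4 is modelled on the symbol of a Toeplitz operator, and §5 uses $\omega_1$ in the manner of Loy and Willis [L-W]. For duality and structure theory we refer to [H-R], §24.

Two remarks on the scope of the results:

1) The exponent $39$ is an artifact of the construction. We do not know the least exponent of a second countable counterexample.

2) The groups which give the sharp exponents in c) and d) are not $\sigma$-compact. Their construction needs no axioms beyond ZFC.

## §1. The asymmetry of a self-duality

Endomorphisms of LCA groups are always continuous. Fix a self-duality $B$ of $A$ and write $\nu=\nu_B$. Every bicharacter on $A$ has the form
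$$B_\varphi(x,y)=B(x,\varphi y)$$
for a unique $\varphi\in\operatorname{End}(A)$. It is a self-duality exactly when $\varphi$ is an automorphism.

By Pontryagin duality $x\mapsto B(x,\cdot)$ is also an isomorphism. Hence each $\varphi$ has a unique adjoint $\varphi^\dagger$, defined by $B(\varphi^\dagger x,y)=B(x,\varphi y)$. The map $\dagger$ is additive and reverses products.

**Lemma 1.1.** *We have $\nu^\dagger=\nu^{-1}$ and $B_\varphi(y,x)=B(x,\nu\varphi^\dagger y)$. If $\varphi$ is an automorphism, the asymmetry of $B_\varphi$ is $\varphi^{-1}\nu\varphi^\dagger$.*

Proof. Applying the definition of $\nu$ twice gives $B(x,y)=B(y,\nu x)=B(\nu x,\nu y)$. Also $B(y,\varphi x)=B(\varphi^\dagger y,x)=B(x,\nu\varphi^\dagger y)$. The last assertion follows.

**Proposition 1.2.** *If $e(A)$ is finite, it is a power of $2$.*

Proof. Suppose that $\nu$ has order $2^km$ with $m$ odd, and write $m=1-2j$. By Lemma 1.1 the asymmetry of $B_{\nu^j}$ is $\nu^m$, which has order $2^k$.

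**Proposition 1.3.** *If multiplication by $2$ is an automorphism of $A$ and $e(A)$ is finite, then $e(A)\le2$.*

Proof. We may assume that $\nu^N=1$, where $N\ge2$ is a power of $2$. The ring $\Lambda=\mathbb Z[1/2][s]/(s^N-1)$ acts on $A$, with $s$ acting as $\nu$. The element
$$\pi=N^{-1}\sum_{j=0}^{N-1}(-s)^j$$
is an idempotent. It is fixed by $s\mapsto s^{-1}$, and $s\pi=-\pi$.

Put $\varphi=1+s+\pi$. In a residue field of $\Lambda$, either $s=-1$ and $\varphi=1$, or else $\pi=0$ and $\varphi=1+s\ne0$. So $\varphi$ is a unit. On $A$ we have
$$\nu\varphi^\dagger=s+1-\pi=\varphi(1-2\pi).$$
The asymmetry of $B_\varphi$ is therefore $1-2\pi$, whose square is $1$.

We now describe how lower bounds will be obtained. Let $R$ be one of the rings
$$\mathbb Z[s,s^{-1}],\qquad \mathbb Z[s]/(s^N-1),\qquad \mathbb Z[s]/(s+1),\tag{1}$$
with the involution $f\mapsto\bar f$ given by $\bar s=s^{-1}$. Let $p$ be a prime.

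**Definition 1.4.** A *symbol* for $(A,B)$ with values in $R/pR$ is a unital ring homomorphism $\sigma:\operatorname{End}(A)\to R/pR$ such that $\sigma(\nu)=s$ and $\sigma(\varphi^\dagger)=\overline{\sigma(\varphi)}$ for all $\varphi$.

**Lemma 1.5.** *If $\sigma$ is a symbol and $\beta$ is any self-duality of $A$, then $\sigma(\nu_\beta)=s\bar f/f$ for some unit $f$ of $R/pR$.*

Proof. Write $\beta=B_\varphi$, put $f=\sigma(\varphi)$, and apply Lemma 1.1.

## §2. Completion along an isotropic subgroup

Let $F$ be a discrete abelian group with a bicharacter $B$, and let $K$ be a subgroup. We make three assumptions.

i) If $B(F,y)=0$, then $y=0$.

ii) There is an automorphism $\nu$ of $F$ with $B(y,x)=B(x,\nu y)$ and $\nu K=K$.

iii) $K=\{y\in F: B(K,y)=0\}$.

As in Lemma 1.1, $\nu$ preserves $B$. Hence $B(y,x)=B(\nu^{-1}x,y)$, and $K$ is also its own annihilator on the other side.

By i) we may regard $F$ as a subgroup of the compact group $\hat F$, through $y\mapsto B(\cdot,y)$. Let $\bar K\subset\hat F$ be the group of characters which vanish on $K$. Then $F\cap\bar K=K$ by iii). The annihilator in $F$ of the subgroup $K$ of $\hat F$ is $K$, so $\bar K$ is the closure of $K$.

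Put
$$A=F+\bar K\subset\hat F.$$
We give $A$ the group topology in which $\bar K$, with its compact topology, is open. Then $A$ is an LCA group, $F$ is dense in it, and $A/\bar K=F/K$.

**Proposition 2.1.** *The form $B$ extends to a self-duality of $A$, whose asymmetry extends $\nu$. For $x\in F$ and $y\in A$ we have*
$$B(x,y)=y(x),\qquad B(y,x)=y(\nu^{-1}x).$$
*If $B$ is alternating on $F$, it is alternating on $A$. If $nF=0$, then $nA=0$. If $F$ is countable, then $A$ is second countable.*

Proof. For $x,x'\in F$ and $k,k'\in\bar K$ define
$$B(x+k,x'+k')=B(x,x')+k'(x)+k(\nu^{-1}x').$$
Moving an element of $K$ from $k$ to $x$, or from $k'$ to $x'$, does not change the right side, because $k$ and $k'$ vanish on $K=\nu^{-1}K$. So $B$ is well defined and biadditive. It is continuous on each product of two cosets of $\bar K$, hence continuous.

The map $y\mapsto B(\cdot,y)$ takes $\bar K$ isomorphically onto the compact open subgroup $(A/\bar K)^\wedge=(F/K)^\wedge$ of $\hat A$. On the quotients it induces the map from $F/K$ to the dual of $\bar K$ which sends $x$ to $k\mapsto k(\nu^{-1}x)$. This is bijective by Pontryagin duality. So $B$ is a self-duality.

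The automorphism $y\mapsto y\circ\nu^{-1}$ of $\hat F$ extends $\nu$ and preserves $\bar K$, so it restricts to an automorphism of $A$. It is the asymmetry of $B$, since $F$ is dense. The assertion about alternating forms also follows from density, and the last two assertions are clear.

## §3. A family of second countable groups

Fix a prime $p$ and one of the rings $R$ of (1). Let
$$W=R[t,z,z^{-1}]/(t^2-s).$$
As an abelian group $W$ is free on a countable set $X$ of monomials $t^iz^j$. Here $j\in\mathbb Z$, and in the three cases of (1) we take $i\in\mathbb Z$, $0\le i<2N$ and $0\le i<2$ respectively.

Let $\langle\ ,\ \rangle$ be the symmetric form for which $X$ is orthonormal. Multiplication by $t$ and by $z$ permute $X$ up to sign. If we extend the involution of $R$ by $\bar t=t^{-1}$ and $\bar z=z^{-1}$, we therefore have $\langle fw,w'\rangle=\langle w,\bar fw'\rangle$.

Define $b(w,w')=\langle tw,w'\rangle$. This form is non-degenerate modulo every integer, and
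$$b(w',w)=b(w,sw'),\qquad b(fw,w')=b(w,\bar fw').\tag{2}$$

Let $P$ be the orthogonal projection of $W$ onto $R[z,z^{-1}]$, so that $Pt=t(1-P)$. Each of the operators $T=0,1,z,t,P$ has a two-sided adjoint $T^*$, that is,
$$b(Tw,w')=b(w,T^*w'),\qquad b(w,Tw')=b(T^*w,w').$$
These adjoints are $0,1,z^{-1},t^{-1},1-P$ respectively. All of these operators commute with $s$.

Call an endomorphism $T$ of the group $W$ *row-finite* if each element of $X$ occurs in $Tw$ for only finitely many $w\in X$. The row-finite operators form a ring, which contains $P$ and all multiplications. They extend continuously to the product $\bar W=\mathbb Z^X$.

We now put $z$, $t$ and $P$ into a single isometry, an Eichler transformation. Set
$$(T_0,\dots,T_9)=(0,0,1,1,z,z,t,t,P,P),\qquad\varepsilon_a=(-1)^a.$$
On $E=W^{10}$ consider the form $b_E(\xi,\xi')=\sum_a\varepsilon_ab(\xi_a,\xi'_a)$. Let $M$ be the endomorphism of $E$ with entries
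$$M_{ac}=\delta_{ac}+\varepsilon_c(T_c^*-T_a).\tag{3}$$

**Lemma 3.1.** *$M$ is invertible, preserves $b_E$, and commutes with $s$. The entries of $M$ and of $M^{-1}$ are row-finite.*

Proof. Define $u,v:W\to E$ and $u^*,v^*:E\to W$ by
$$(uw)_a=w,\quad (vw)_a=T_aw,\quad u^*\xi=\sum\varepsilon_c\xi_c,\quad v^*\xi=\sum\varepsilon_cT_c^*\xi_c.$$
Then $u^*$ and $v^*$ are two-sided adjoints of $u$ and $v$, and $M=1+D$ with $D=uv^*-vu^*$.

Each operator occurs twice among the $T_a$, with opposite signs. Hence $u^*u=u^*v=v^*u=v^*v=0$, and so $D^2=0$. The adjoint of $D$ is $-D$. Thus the adjoint of $M$ is $1-D=M^{-1}$, and the lemma follows.

Put $\varepsilon_{10+a}=-\varepsilon_a$, and define
$$F=\bigoplus_{m=0}^{19}W/p^{2m+1}W,\qquad B(x,y)=\sum_{m=0}^{19}\frac{\varepsilon_m\,b(x_m,y_m)}{p^{2m+1}}\in\mathbb T.$$
Let $h:W^{20}\to F$ be given by $h(w)_m=p^mw_m$. Note that $h(w)$ determines $w$ modulo $p$. We write elements of $W^{20}=E\oplus E$ as pairs $(\xi,\eta)$, and put
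$$K=\{h(\xi,\eta):\ \eta\equiv M\xi \pmod p\}.$$

**Lemma 3.2.** *The triple $(F,B,K)$ satisfies the assumptions of §2, with $\nu$ equal to multiplication by $s$.*

Proof. Assumptions i) and ii) follow from the non-degeneracy of $b$, from (2), and from Lemma 3.1.

The subgroup $K$ contains $h(pW^{20})$. An element $y$ annihilates $h(pW^{20})$ exactly when each $y_m$ is divisible by $p^m$, that is, when $y=h(\xi',\eta')$ for some $\xi',\eta'$. For such $y$,
$$B(h(\xi,M\xi),y)=\frac{b_E(\xi,\xi')-b_E(M\xi,\eta')}{p}=\frac{b_E(M\xi,\,M\xi'-\eta')}{p}.$$
This vanishes in $\mathbb T$ for all $\xi$ exactly when $\eta'\equiv M\xi'$ modulo $p$. This proves iii).

**Definition 3.3.** Let $A(R,p)$ be the group obtained from $(F,B,K)$ by Proposition 2.1.

The group $A(R,p)$ is second countable and is killed by $p^{39}$. It has a self-duality $B$ whose asymmetry is multiplication by $s$.

We shall need an explicit description. Since $t$ permutes $X$ up to sign, the formula for $B$ identifies $\hat F$ with $\bigoplus_m\bar W/p^{2m+1}\bar W$, carrying the product topology. The maps $h$ and $M$ extend continuously to $\bar W^{20}$ and $\bar W^{10}$. Taking the closure of $K$ gives
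$$\bar K=\{h(\xi,\eta):\ \xi,\eta\in\bar W^{10},\ \eta\equiv M\xi\pmod p\}.\tag{4}$$

## §4. The symbol of an endomorphism

Let $A=A(R,p)$. This section is given to the proof of:

**Theorem 4.1.** *The pair $(A,B)$ has a symbol with values in $R/pR$.*

Let $\iota_m:W\to F\subset A$ be the natural map to the $m$-th summand. For $\varphi\in\operatorname{End}(A)$ and $w\in W$, let $\varphi_m(w)\in\bar W/p\bar W$ be the $m$-th component of $\varphi(\iota_mw)$, reduced modulo $p$. It depends only on $w$ modulo $p$.

**Lemma 4.2.** *Let $w\in W^{20}$. Then $\varphi(h(w))=h(w')$ for some $w'\in\bar W^{20}$ with $w'_m\equiv\varphi_m(w_m)$ modulo $p$ for all $m$.*

Proof. We have $\varphi(h(w))=\sum_mp^m\varphi(\iota_mw_m)$. It is enough to show that, for $l\ne m$, the $l$-th component of $p^m\varphi(\iota_mw_m)$ is divisible by $p^{l+1}$. This is obvious if $l<m$.

Let $l>m$. The $l$-th component of $\varphi(\iota_mw_m)$ lies in $\bar W/p^{2l+1}\bar W$ and is killed by $p^{2m+1}$. It is therefore divisible by $p^{2l-2m}$, and $2l-m\ge l+1$.

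**Lemma 4.3.** *Each $\varphi_m$ takes its values in $W/pW$, and $\varphi\mapsto\varphi_m$ is a unital ring homomorphism from $\operatorname{End}(A)$ to $\operatorname{End}(W/pW)$.*

Proof. Apply Lemma 4.2 to a vector $w$ concentrated in the $m$-th place, and write $w'=(\xi',\eta')$. The element $h(w')$ lies in $F+\bar K$. So by (4), $\eta'-M\xi'$ has finite support modulo $p$.

If $m\ge10$, then $\xi'\equiv0$, so $\eta'$ has finite support modulo $p$. If $m<10$, then $\eta'\equiv0$, so $M\xi'$ has finite support modulo $p$, and so does $\xi'=M^{-1}(M\xi')$. This proves the first assertion.

Let $H=h(p\bar W^{20})$. It is a closed subgroup of $\bar K$ in which $h(pW^{20})$ is dense. By Lemma 4.2 and continuity, every endomorphism of $A$ preserves $H$.

By the first assertion every endomorphism also preserves $h(W^{20})+H$. The quotient of this group by $H$ is $(W/pW)^{20}$, and by Lemma 4.2, $\varphi$ acts on it diagonally through the $\varphi_m$. The second assertion follows.

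For endomorphisms $U,U'$ of $W/pW$, write $U\sim U'$ if they agree on all but finitely many elements of $X$. This relation is compatible with sums. If $U\sim U'$, then $SU\sim SU'$ for every $S$, and $UT\sim U'T$ for every row-finite $T$.

**Lemma 4.4.** *We have $\varphi_0T\sim T\varphi_0$ for $T=z$, $t$ and $P$.*

Proof. Fix $c$ with $0\le c\le9$. For $w\in X$ let $\xi_w\in E$ have $w$ in the $c$-th place and $0$ elsewhere, and let $k_w=h(\xi_w,M\xi_w)$.

Since the entries of $M$ are row-finite, $k_w$ tends to $0$ in $\bar K$ as $w$ leaves the finite subsets of $X$. Since $\bar K$ is open and $\varphi$ is continuous, $\varphi(k_w)\in\bar K$ for all but finitely many $w$. By Lemma 4.2 and (4), this says that
$$\varphi_{10+a}M_{ac}\sim M_{ac}\varphi_c\qquad(0\le a,c\le9).$$

By (3), $M_{00}=M_{02}=1$. Hence $\varphi_0\sim\varphi_{10}\sim\varphi_2$. For $a\ge4$ we have $M_{a0}=-T_a$ and $M_{a2}=1-T_a$, so
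$$\varphi_{10+a}T_a\sim T_a\varphi_0,\qquad\varphi_{10+a}(1-T_a)\sim(1-T_a)\varphi_0.$$
Adding these gives $\varphi_{10+a}\sim\varphi_0$. The first relation then gives $\varphi_0T_a\sim T_a\varphi_0$.

Proof of Theorem 4.1. The row-finite operators $T$ with $\varphi_0T\sim T\varphi_0$ form a ring. This ring contains $z$, $t$ and $P$. Multiplying the relation on both sides by $T^{-1}$, we see that it contains $z^{-1}$ and $t^{-1}$. So it contains multiplication by every element of $W$.

Taking $T=z$, we find $\varphi_0(z^{n+1})=z\varphi_0(z^n)$ for all large $n$. Hence there is a unique $f_\varphi\in W/pW$ with $\varphi_0(z^n)=f_\varphi z^n$ for all large $n$. Taking $T=P$ shows that $f_\varphi\in(R/pR)[z,z^{-1}]$. Taking for $T$ multiplication by a fixed $w\in W$ gives
$$\varphi_0(wz^n)=f_\varphi\,wz^n\qquad\text{for all large }n.\tag{5}$$
By (5) and Lemma 4.3, $\varphi\mapsto f_\varphi$ is a unital ring homomorphism. Clearly $f_\nu=s$.

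Now apply the identity $B(\varphi^\dagger x,y)=B(x,\varphi y)$ to $x=\iota_0(wz^n)$ and $y=\iota_0(w'z^n)$. By Proposition 2.1 only the $0$-th components of $\varphi^\dagger x$ and $\varphi y$ contribute. For large $n$, (2) and (5) give
$$b(f_{\varphi^\dagger}w,w')\equiv b(w,f_\varphi w')\equiv b(\bar f_\varphi w,w')\pmod p.$$
Since $w$ and $w'$ are arbitrary, $f_{\varphi^\dagger}=\bar f_\varphi$. We obtain a symbol by letting $\sigma(\varphi)$ be the value of $f_\varphi$ at $z=1$.

## §5. Groups of exponent $p^2$

If second countability is given up, a single summand is enough. In this section $W$ denotes any free abelian group with a bilinear form $b$ which is non-degenerate modulo $p$, and with an automorphism $\nu$ such that $b(y,x)=b(x,\nu y)$. Put
$$F=W/p^2W,\qquad B=b/p^2,\qquad K=pF.$$
The assumptions of §2 hold, and we obtain a self-dual group $A$ killed by $p^2$.

The group $\bar K$ is killed by $p$, and the elements of $F$ killed by $p$ are those of $K$. So $\bar K$ is the kernel of multiplication by $p$ on $A$. Every $\varphi\in\operatorname{End}(A)$ therefore induces an endomorphism $\gamma$ of
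$$V=A/\bar K=W/pW.$$
The bicharacter $pB$ descends to $b/p$ on $V$. Hence $\varphi^\dagger$ induces an endomorphism $\gamma^\dagger$ of $V$ with $b(\gamma^\dagger x,y)=b(x,\gamma y)$ in $\mathbb F_p$.

We shall use Fodor's lemma ([J], Chapter 8) in the following form. If $C\subset\omega_1$ is closed and unbounded, and $\mu(\lambda)<\lambda$ for all $\lambda\in C$, then $\mu$ is constant on an uncountable subset of $C$.

**Proposition 5.1.** *For every prime $p$ there is a self-dual LCA group killed by $p^2$ which has no symmetric self-duality.*

Proof. Let $I=\omega_1\times\mathbb Z$, ordered lexicographically. The successor map $i\mapsto i+1$ is a bijection of $I$. Let $W$ be the group of finitely supported functions $I\to\mathbb Z$ with sum zero, and put
$$b(x,y)=\sum_{i\le j}x_iy_j.$$
Since the sums are zero, $b(y,x)=-\sum_{i<j}x_iy_j=b(x,\nu y)$, where $(\nu y)_j=-y_{j+1}$. If $e_i$ is the characteristic function of $i$, then
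$$b(e_i-e_{i'},y)=\sum_{i\le j<i'}y_j\qquad(i<i').\tag{6}$$
Taking $i'=i+1$ shows that $b$ is non-degenerate modulo $p$. Let $A$ be the resulting group.

Suppose that $B_\varphi$ is a symmetric self-duality. Then $\gamma$ is invertible and $b(x,\gamma y)=b(y,\gamma x)$ on $V$. Its inverse $\delta$ is induced by $\varphi^{-1}$, and so has an adjoint $\delta^\dagger$.

For $0<\lambda<\omega_1$, let $V_{<\lambda}$ and $V_{\ge\lambda}$ consist of the elements of $V$ supported in $\lambda\times\mathbb Z$ and in its complement. By (6),
$$V_{\ge\lambda}=\{y\in V: b(V_{<\lambda},y)=0\}.$$
Each $V_{<\lambda}$ is countable. So the limit ordinals $\lambda$ for which $V_{<\lambda}$ is stable under $\gamma$, $\delta$ and $\delta^\dagger$ form a closed unbounded set $C$. For $\lambda\in C$, the map $\delta$ also preserves $V_{\ge\lambda}$.

Let $o=(0,0)$, and for $\lambda\in C$ let $x_\lambda=e_{(\lambda,0)}-e_o$. Write $\gamma x_\lambda=u_\lambda+v_\lambda$, where the function $u_\lambda$ is supported in $\lambda\times\mathbb Z$ and $v_\lambda$ in the complement. Let $c_\lambda$ be the sum of the values of $v_\lambda$.

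We claim that $c_\lambda\ne0$. Otherwise $\gamma x_\lambda$ lies in $V_{<\lambda}+V_{\ge\lambda}$, and applying $\delta$ shows that $x_\lambda$ does too. This is false, because the sum of $x_\lambda$ over $\lambda\times\mathbb Z$ is $-1$.

The support of $u_\lambda$ lies in $\mu(\lambda)\times\mathbb Z$ for some $\mu(\lambda)<\lambda$. For a given $\mu$ there are only countably many such functions. By Fodor's lemma we can therefore find $\lambda<\lambda'$ in $C$ with $u_\lambda=u_{\lambda'}=u$.

Put $d=\sum_{j\ge o}u_j$. The support of $v_{\lambda'}$ lies above $(\lambda,0)$. The support of $v_\lambda$ lies between $o$ and $(\lambda',0)$, since $\gamma$ preserves $V_{<\lambda'}$. So (6) gives
$$b(x_\lambda,\gamma x_{\lambda'})=-d,\qquad b(x_{\lambda'},\gamma x_\lambda)=-d-c_\lambda.$$
This contradicts symmetry.

For a bicharacter $\beta$ we write $\beta^t(x,y)=\beta(y,x)$.

**Proposition 5.2.** *There is an LCA group killed by $4$ with an alternating self-duality which is not of the form $\beta-\beta^t$ for any bicharacter $\beta$.*

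Proof. Take $p=2$. Let $W$ be free on elements $e_i$, $i<\omega_1$, and let $b$ be the alternating form with $b(e_i,e_j)=1$ for $i<j$. If $|y|$ denotes the sum of the coordinates of $y$, then $b(e_i,y)\equiv|y|+y_i$ modulo $2$. Taking first $i$ outside the support of $y$, we see that $b$ is non-degenerate modulo $2$. So we obtain a group $A$ with an alternating self-duality $B$.

Suppose that $B=B_\varphi-B_\varphi^t$. Then $b(x,y)=b(x,\gamma y)+b(y,\gamma x)$ on $V$. For $i\ne j$ this reads
$$1=|\gamma e_j|+(\gamma e_j)_i+|\gamma e_i|+(\gamma e_i)_j.$$
Let $S$ be an uncountable set of indices on which $|\gamma e_i|$ is constant, and let $S_0$ be a countably infinite subset. Choose $j\in S$ outside $S_0$ and outside the supports of the $\gamma e_i$ with $i\in S_0$. Then choose $i\in S_0$ outside the support of $\gamma e_j$. The right side is now $0$, a contradiction.

## §6. Multipliers

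Two multipliers on $A$ are *similar* if they differ by the coboundary of a Borel function, and the similarity classes form $H^2(A,\mathbb T)$. The *commutator* of a multiplier $m$ is $m(x,y)-m(y,x)$. It depends only on the class of $m$. If $m$ is continuous, its commutator is an alternating bicharacter.

A continuous multiplier with commutator zero defines an LCA extension of $A$ by $\mathbb T$. This extension splits, because characters of closed subgroups extend. So a continuous multiplier is similar to a bicharacter exactly when its commutator has the form $\beta-\beta^t$.

To apply our examples we need to know that their alternating forms are commutators at all. We prove this for all LCA groups, for want of a reference.

**Lemma 6.1.** *Let $A=U_1\times\dots\times U_r\times D$, where $D$ is a discrete direct sum of cyclic groups. If an alternating bicharacter $\omega$ vanishes on each $U_i\times U_i$, then $\omega=\beta-\beta^t$ for some bicharacter $\beta$.*

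Proof. Order the $U_i$ and the cyclic summands of $D$ totally, and put $\beta(x,y)=\sum_{i<j}\omega(x_i,y_j)$. Locally this is a finite sum of continuous functions. Since $\omega$ vanishes on each summand, $\omega=\beta-\beta^t$.

**Proposition 6.2.** *Every alternating bicharacter $\omega$ on an LCA group $A$ is the commutator of a continuous multiplier.*

Proof. The group $A$ has an open subgroup $U=\mathbb R^d\times L$ with $L$ compact. The map $L\to\hat L$ defined by $\omega$ has open kernel, since $\hat L$ is discrete. So we may assume that $\omega(L,L)=0$. By continuity $\omega$ also vanishes on each line in $\mathbb R^d$.

Choose a discrete free abelian group $D$ and a homomorphism $D\to A$ such that $\tilde A=U\times D$ maps onto $A$. The kernel $N$ of $\tilde A\to A$ meets $U$ trivially. By Lemma 6.1 the pull-back $\tilde\omega$ of $\omega$ is of the form $\beta-\beta^t$.

Let $\tilde G=\mathbb T\times\tilde A$ be the central extension defined by the cocycle $\beta$. Since $\tilde\omega(N,\tilde A)=0$, the inverse image of $N$ is central in $\tilde G$. Since $\mathbb T$ is divisible, $N$ lifts to a central subgroup $\tilde N$. This subgroup is discrete, because it meets the open subgroup $\mathbb T\times U$ trivially.

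Then $\tilde G/\tilde N$ is a central extension of $A$ by $\mathbb T$ with commutator $\omega$. It has a continuous section over $U$, and so, by translation to the cosets of $U$, over $A$. The cocycle of this section is the required multiplier.

**Theorem 6.3.** *There is a second countable LCA group $A$, killed by $2^{39}$, with a continuous multiplier which is similar to no bicharacter. The commutator $B$ of this multiplier is a self-duality.*

Proof. Take $R=\mathbb Z[s]/(s+1)$ and $A=A(R,2)$. By (2) the integral form $b$ of §3 is skew-symmetric, hence alternating. So $B$ is alternating, and by Proposition 6.2 it is the commutator of a continuous multiplier.

If this multiplier were similar to $B_\varphi$, Lemma 1.1 would give $1=\varphi-\nu\varphi^\dagger=\varphi+\varphi^\dagger$. Apply the symbol of Theorem 4.1, which takes its values in $\mathbb F_2$. We obtain $1=2\sigma(\varphi)=0$, which is absurd.

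**Corollary 6.4.** *For this pair $(A,B)$ there is no LCA group $G$ with a continuous homomorphism $A\to G\times\hat G$ under which the standard alternating form pulls back to $B$.*

Proof. The standard form is $\beta-\beta^t$ with $\beta((g,\chi),(g',\chi'))=\chi(g')$, and $\beta$ can be pulled back.

So the Heisenberg group of $(A,B)$ cannot be embedded, compatibly with the centres, in the Heisenberg group of any $G\times\hat G$.

**Theorem 6.5.** *Let $n\ge1$. Every continuous multiplier on every LCA group killed by $n$ is similar to a bicharacter if and only if $4\nmid n$.*

Proof. If $4\mid n$, use Propositions 5.2 and 6.2.

Suppose that $4\nmid n$, and let $\omega$ be an alternating bicharacter on a group killed by $n$. The group is the orthogonal product of a group of odd exponent and a group killed by $2$. On the first factor take $\beta=\omega/2$, the inverse of $2$ being taken modulo the exponent. The second factor has a compact open subgroup on which $\omega$ vanishes. Any linear complement to this subgroup is discrete, so Lemma 6.1 applies.

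## §7. Symmetric self-dualities

We can now prove statements a), b) and c) of the introduction.

**Theorem 7.1.** *a) The values of $e(A)$ on self-dual LCA groups are exactly $1,2,4,8,\dots$ and $\infty$. Each is taken by a second countable group killed by $2^{39}$.*

*b) On self-dual groups for which multiplication by $2$ is an automorphism, the values are exactly $1$, $2$ and $\infty$. For every odd prime $p$, each is taken by a second countable group killed by $p^{39}$.*

Proof. No other values occur, by Propositions 1.2 and 1.3. The group $\mathbb Z/p\mathbb Z$ has $e=1$.

For the remaining values let $A=A(R,p)$, and let $\beta$ be any self-duality of $A$. By Theorem 4.1 and Lemma 1.5, the element $g=\sigma(\nu_\beta)$ equals $s\bar f/f$ for a unit $f$ of $R/pR$. The order of $\nu_\beta$ is at least that of $g$.

Let $R=\mathbb Z[s,s^{-1}]$, with $p$ arbitrary. The units of $\mathbb F_p[s,s^{-1}]$ are the monomials $cs^j$ with $c\neq0$. So $g=s^{1-2j}$, which has infinite order. Thus $e(A)=\infty$.

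Let $R=\mathbb Z[s]/(s+1)$, with $p$ odd. Then $g=-1\ne1$ in $\mathbb F_p$, while $\nu_B=-1$. Thus $e(A)=2$.

Finally let $R=\mathbb Z[s]/(s^{2^k}-1)$, with $k\ge1$ and $p=2$. Putting $y=s-1$, we have $R/2R=\mathbb F_2[y]/(y^{2^k})$. Since $s^2\equiv1$ modulo $y^2$, the involution is trivial modulo $y^2$. Hence $g\equiv s$ modulo $y^2$, so $g-1$ is $y$ times a unit. It follows that
$$g^{2^j}-1=(g-1)^{2^j}$$
vanishes exactly when $j\ge k$. So $g$ has order $2^k$. On the other hand $\nu_B^{2^k}=1$. Thus $e(A)=2^k$.

**Corollary 7.2.** *Let $A=A(\mathbb Z[s,s^{-1}],p)$, and let $\beta$ be any self-duality of $A$.*

*a) $\beta$ is neither symmetric nor skew-symmetric.*

*b) The unitary Fourier transform $\mathcal Ff(y)=\int_Af(x)e^{-2\pi i\beta(x,y)}\,dx$ has infinite order on $L^2(A)$.*

Proof. We have just seen that $\nu_\beta$ has infinite order, which gives a). Since $\beta(y,w)=\beta(\nu_\beta^{-1}w,y)$, Fourier inversion gives $\mathcal F^2f(w)=f(-\nu_\beta^{-1}w)$, which gives b).

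**Theorem 7.3.** *Let $n\ge1$. Every self-dual LCA group killed by $n$ has a symmetric self-duality if and only if $n$ is squarefree.*

Proof. If $p^2\mid n$, use Proposition 5.1.

If $n$ is squarefree, we may pass to the primary components and assume that $pA=0$. The case of finite $A$ is clear, so let $A$ be infinite. A compact open subgroup has a discrete linear complement. Hence $A\cong D\times\hat D'$, where $D$ and $D'$ are discrete $\mathbb F_p$-vector spaces.

An infinite self-dual group is neither compact nor discrete, so $D$ and $D'$ are both infinite. The index of any compact open subgroup is then $|D|$ in $A$ and $|D'|$ in $\hat A$. Thus $|D|=|D'|$, and $A\cong D\times\hat D$. This group has the symmetric self-duality
$$((x,\chi),(x',\chi'))\mapsto\chi(x')+\chi'(x).$$
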